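\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Cl}{\mathcal C}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title[Erd\H{o}s sums and divisibility patterns]{Erd\H{o}s sums and forbidden divisibility patterns:\\ a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s proved in 1935 that a set of integers $A$ with $\sum_{a\in A}1/(a\log a)=\infty$ has two elements one of which divides the other. We determine all the finite divisibility patterns that this hypothesis forces. A finite poset occurs as an induced subposet of every such $A$ if and only if it does not contain the pattern $\{2,3,4,12\}$. In particular, the integer analogue of M\'eroueh's LYM inequality for induced subposets is false.

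We also find the growth exponent of the Erd\H{o}s sum for every forbidden pattern $P$. The largest Erd\H{o}s sum of a $P$-free subset of $[2,x]$ is $(\log\log\log\log x)^{\rho(P)+o(1)}$, where $\rho(P)$ is an integer given by an explicit recursion on $P$. Every non-negative integer occurs.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{Erd\H{o}s sum} of a set $A\subset\{2,3,\dots\}$ is
$$f(A):=\sum_{a\in A}\frac1{a\log a}.$$
Erd\H{o}s \cite{erdos35} showed that $f$ is uniformly bounded on \emph{primitive} sets, those in which no element divides another. This bound is now known in sharp form. Lichtman \cite{lichtman} proved that the primes are extremal, and Alexeev, Barreto, Li, Lichtman, Price, Shah, Tang and Tao \cite{chains} used Markov chains to prove that $f(A)\le1+O(1/\log x)$ for primitive $A\subset[x,\infty)$.

Erd\H{o}s' theorem can be read as saying that a large Erd\H{o}s sum forces a divisible pair, and one can ask what else it forces. It forces long divisibility chains, since a set without them is a union of a few primitive sets. Erd\H{o}s, S\'ark\"ozy and Szemer\'edi showed that a divergent Erd\H{o}s sum forces three distinct elements with $\gcd(a,b)=c$, but not three with $\operatorname{lcm}(a,b)=c$; see \cite{ess-gcd}, \cite{ess-lcm}. In this paper we answer the question for every pattern that is specified by saying which elements divide which.

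Let $P$ be a finite non-empty poset. A \emph{copy} of $P$ in $A$ is a family $(a_u)_{u\in P}$ of elements of $A$ such that $a_u\mid a_v$ if and only if $u\le v$. Copies in other posets are likewise always induced. We call $A$ \emph{$P$-free} if it has no copy of $P$. Let $Q$ be the set $\{2,3,4,12\}$, ordered by divisibility. Our first theorem is proved in Sections \ref{embed-sec} and \ref{lower-sec}.

\begin{theorem}[Unavoidable patterns]\label{main1}
For a finite poset $P$, the following are equivalent.
\begin{itemize}
\item[(i)] Every set $A$ with $f(A)=\infty$ contains a copy of $P$.
\item[(ii)] One has $f(A)\ll_P1$ for all $P$-free sets $A$.
\item[(iii)] $P$ contains no copy of $Q$.
\end{itemize}
\end{theorem}

Erd\H{o}s' theorem is the case of the two-element chain. Condition (iii) holds for every poset of height two, so a set with divergent Erd\H{o}s sum realizes every finite bipartite graph as the divisibility relation between two of its primitive subsets. Yet such a set may contain no four elements that divide one another in the way $2,3,4,12$ do.

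The closest earlier results concern the Boolean lattice. There, primitive sets correspond to antichains, and the Erd\H{o}s sum corresponds to the Lubell mass $\sum_F\binom n{|F|}^{-1}$: each measures how often a random chain meets the set. Methuku and P\'alv\"olgyi \cite{mp} showed that a $P$-free family is at most a constant times as large as the middle layer. M\'eroueh \cite{meroueh}, proving a conjecture of Lu and Milans \cite{lm}, showed that its Lubell mass is bounded, for \emph{every} $P$. Tomon \cite{tomon} observed that this last statement fails in long grids. Theorem \ref{main1} shows that it fails for the integers, and identifies exactly when. For forbidden divisibility graphs under counting measure, a problem of a different nature, see Davis \cite{davis}.

To measure the failure, put
$$\ex(x,P):=\max\{f(A):A\subset[2,x]\text{ is $P$-free}\}.$$
Trivially $\ex(x,P)\ll\log\log x$. The true size is governed by the following invariant. The \emph{components} of a poset are those of its comparability graph.

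\begin{definition}[The exponent of a poset]\label{rho-def}
Let $\Cl_{-1}$ be the class of finite antichains. For $r\ge0$, a finite poset $P$ belongs to $\Cl_r$ if it has a non-empty down-set $Y\in\Cl_{r-1}$ such that, for each component $C$ of $P\setminus Y$,
\begin{itemize}
\item[(a)] $C\in\Cl_r$, and
\item[(b)] all elements of $C$ lie above the same elements of $Y$.
\end{itemize}
We call $Y$ a \emph{base} of $P$. Taking $Y=P$ shows that $\Cl_{r-1}\subset\Cl_r$. We let $\rho(P)$ be the least $r\ge0$ with $P\in\Cl_r$.
\end{definition}

Write $\log_k$ for the $k$-fold iterated logarithm. In Sections \ref{upper-sec} and \ref{lower-sec} we prove our main result.

\begin{theorem}[Growth exponent]\label{main2}
Let $P$ be a finite poset with at least two elements. For large $x$,
$$(\log_4x)^{\rho(P)}\ll_P\ex(x,P)\ll_P(\log_4x)^{\rho(P)}(\log_6x)^{O_P(1)}.$$
\end{theorem}

By Lemma \ref{rho-lem} below, a poset of height $h\ge2$ has exponent at most $h-2$, and the lattice of divisors of a product of $d\ge2$ distinct primes has exponent exactly $d-2$. Thus the divisors of $6$, $30$ and $210$ have exponents $0$, $1$ and $2$.

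Splitting $A$ according to the integer part of $\log_4a$, we see that a slight strengthening of Erd\H{o}s' hypothesis forces all patterns at once.

\begin{corollary}
Suppose that for some $\delta>0$,
$$\sum_{a\in A,\ a\ge100}\frac1{a\log a\,(\log\log\log a)^\delta}=\infty.$$
Then $A$ contains a copy of every finite poset.
\end{corollary}

\subsection{Methods of proof}

Following \cite{chains}, we bound $f(A)$ by the expected number of visits to $A$ of a random divisibility chain. We use a coarse version of what is called there the Mertens chain, which goes back to \cite{erdos35}. It reveals the prime factors of a random integer in increasing order, and takes time $T\approx\log\log x$ to reach $x$.

One chain cannot detect that two numbers are incomparable. We therefore run several chains that have a common future and differ only in a few \emph{marker} primes. Section \ref{antichain-sec} shows how to split a chain in this way at the cost of a bounded number of visits. Repeated splitting builds every poset in $\Cl_0$. To pass from $\Cl_{r-1}$ to $\Cl_r$, all the chains must complete a piece of the pattern by a common deadline. Section \ref{upper-sec} finds such a deadline at the cost of a factor of about $\log\log T$.

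This cost is real. In Section \ref{lower-sec} we build a clock that is advanced by each prime factor, by an amount that grows with the age of that factor, and we schedule the visits by this clock. A chain with an extra marker then finishes its whole schedule before a chain without the marker resumes its own.

\subsection{Notation}

We write $X\ll Y$ or $X=O(Y)$ if $|X|\le CY$ for a constant $C$, and $X\asymp Y$ if $X\ll Y\ll X$. From now on $P$ is fixed, $N:=|P|$, and implied constants may depend on $P$. The letter $p$ denotes a prime. The height of a poset is the number of elements in a longest chain.

\section{The block chain}

For $t\ge1$, the $t$th \emph{block} is $B_t:=\{p:e^t<\log p\le e^{t+1}\}$. By Mertens' theorem, if $J$ is a union of $K\ge1$ consecutive blocks then
\begin{equation}\label{mass}
\sum_{p\in J}\frac1p=K+O(1)\qquad\text{and}\qquad\sum_{p\in J}\frac1p\asymp K.
\end{equation}
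Select each prime $p$ independently with probability $1/(p+1)$, and let $X_t$ be the product of the selected primes in $B_1\cup\dots\cup B_t$. This gives a Markov chain $1=X_0\mid X_1\mid X_2\mid\cdots$. If $\omega$ counts the selected primes in $J$, then $\E e^\omega\ll e^{(e-1)K}$, so
\begin{equation}\label{chernoff}
\Pb(\omega>3K)\ll e^{-K}.
\end{equation}

A \emph{state} is a pair $(n,t)$ with $n$ a possible value of $X_t$. A state determines all the earlier states of the chain, which we call its \emph{history}. We have
\begin{equation}\label{mu}
\mu_t(n):=\Pb(X_t=n)=\frac1n\prod_{p\in B_1\cup\dots\cup B_t}\frac p{p+1}.
\end{equation}
The chain \emph{hits} $A$ at time $t\ge1$ if $X_t\in A$ and $X_t\ne X_{t-1}$.

We will often restart the chain from a state $(n,t)$. The later hits are those of the chain built from $B_{t+1},B_{t+2},\dots$ on the set
$$A/n:=\{a:na\in A,\text{ all prime factors of $a$ lie in blocks after }B_t\},$$
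which is $P$-free if $A$ is. For this reason, in Sections \ref{prelim-sec}--\ref{upper-sec} we allow the blocks to be \emph{shifted}: an initial segment is deleted and the rest are renumbered from $1$. In those sections we use only \eqref{mass}--\eqref{mu} and the fact that $p>e^t$ for $p\in B_t$, so all bounds are uniform in the shift.

Let $\Phi(T)$ be the supremum, over all shifts and all $P$-free $A$, of the expected number of hits up to time $T$. Clearly $\Phi(T)\le T$.

\begin{lemma}\label{reduce}
For $x\ge100$ we have $\ex(x,P)\ll1+\Phi(\lfloor\log\log x\rfloor)$.
\end{lemma}

\begin{proof}
For the unshifted blocks, Mertens' theorem gives
\begin{equation}\label{mu-size}
\mu_t(n)\asymp\frac1{ne^t}.
\end{equation}
Let $A\subset[2,x]$ be $P$-free. Write each $a\in A$ as $da'$, where $d$ is the product of those $p^v\,\|\,a$ with $v\ge2$ or $p\le e^e$. For fixed $d$, the numbers $a'$ form a $P$-free set. If the largest prime factor of $a'>1$ is in $B_t$, then $t<\log\log x$ and $1/(a\log a)\ll\mu_t(a')/d$. So the elements with a given $d$ contribute $\ll(1+\Phi(\lfloor\log\log x\rfloor))/d$. The sum of $1/d$ over all possible $d$ converges.
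\end{proof}

Until the end of Section \ref{upper-sec} we fix an integer $T\ge1$. Implied constants do not depend on it.

\begin{definition}[Regions and marked copies]
A \emph{region} is a set $G$ of states $(n,t)$ with $t\le T$ that contains the history of each of its members. A \emph{$G$-hit} is a hit at a time $t$ with $(X_t,t)\in G$. We write $h(A,G)$ for the expected number of $G$-hits.

A \emph{marked copy} of a poset $Y$ at the state $(d,t)$ consists of divisors $a_y\in A$ of $d$ and distinct prime factors $z_y$ of $d$, for $y\in Y$, such that
$$z_u\mid a_v\iff a_u\mid a_v\iff u\le v.$$
Write $z_S:=\prod_{y\in S}z_y$. The marked copy \emph{lies in $G$} if $(d/z_S,t)\in G$ for every $S\subset Y$.
\end{definition}

\section{Preliminary results}\label{prelim-sec}

\subsection{The exponent}

Let $Q_0$ be the two-element chain. Obtain $Q_r$ from $Q_{r-1}$ by adding first an isolated element and then a greatest element. Thus $Q_1=Q$.

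\begin{lemma}\label{rho-lem}\
\begin{itemize}
\item[(i)] A poset of height $h\ge1$ belongs to $\Cl_{h-2}$.
\item[(ii)] A poset in $\Cl_{r-1}$ has no copy of $Q_r$.
\item[(iii)] A poset belongs to $\Cl_0$ if and only if it has no copy of $Q$.
\item[(iv)] The lattice of subsets of $\{1,\dots,d\}$, $d\ge2$, has exponent $d-2$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), induct on $h$, using the non-maximal elements as a base.

For (ii), the case $r=0$ is clear. We induct on $r$, and then on the size of the poset. Let $Y\in\Cl_{r-2}$ be a base, and let $S$ be a copy of $Q_r$ with greatest element $g$. If $S$ missed $Y$ it would lie in one component of the complement of $Y$, which is a smaller member of $\Cl_{r-1}$. If $S\setminus\{g\}\subset Y$ then $Y$ would contain $Q_{r-1}$. So $Y$ splits $S\setminus\{g\}$ into two non-empty parts, and $g\notin Y$. The set $S\setminus Y$ lies in the component of $g$, so by (b) each of its elements lies above all of $S\cap Y$. This makes $S\setminus\{g\}$ connected, which it is not.

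For (iii), one direction is (ii). Conversely, given a poset with no copy of $Q$, let $Y$ be its set of minimal elements. Suppose that $c<c'$ are not minimal, and that $y'\in Y$ is below $c'$ but not below $c$. For any $y\in Y$ below $c$, the set $\{y,y',c,c'\}$ is then a copy of $Q$. This contradiction proves (b), and (a) follows by induction on the size.

For (iv), use $\{\emptyset\}$ as a base and apply (i) to get the upper bound. The sets $\{1,\dots,i\}$ for $1\le i\le d$, together with $\{3\},\dots,\{d\}$, form a copy of $Q_{d-2}$, so (ii) gives the lower bound.
\end{proof}

\subsection{Hits in prescribed intervals}

We use Erd\H{o}s' box theorem \cite{erdos64}: a subset of $\{1,\dots,L\}^N$ that contains no product of $N$ two-element sets has $O_N(L^{N-2^{1-N}})$ points. Applying it to a product of chains is the device used by Gunderson, R\"odl and Sidorenko \cite{grs} to find Boolean algebras in dense set systems.

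\begin{lemma}\label{sync}
Let $A$ be $P$-free, let $J$ be the union of $K$ consecutive blocks ending with $B_{s_0}$, and let $s_0<s_1<\dots<s_N$. Conditionally on any selection of the primes outside $J$, the probability that each interval $(s_{i-1},s_i]$ contains a hit is $O(K^{-\eta})$, where $\eta:=2^{-N-2}$.
\end{lemma}

\begin{proof}
We may assume that $K$ is large. Let $\mathcal E$ be the family of selections in $J$ that produce such hits. Split $J$ into sets $J_1,\dots,J_N$, each consisting of $\asymp K$ consecutive blocks. Let $U_p$ be independent and uniform on $[0,1]$, put $L=\lceil K^{1/8}\rceil$, and set
$$S_i(l):=\Big\{p\in J_i:U_p\le\frac{1+lK^{-7/8}}{p+1}\Big\}\qquad(1\le l\le L).$$
For fixed $l_1,\dots,l_N$, consider the density of the law of $\bigcup_iS_i(l_i)$ with respect to the original law. Its second moment is at most $\prod_{p\in J}(1+O(K^{-3/2}/p))=1+O(K^{-1/2})$. So the two laws differ by $O(K^{-1/4})$ in total variation. Also, by \eqref{mass}, all the chains $S_i(1)\subset\dots\subset S_i(L)$ are strictly increasing with probability $1-O(K^{-1/4})$.

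We can therefore fix strictly increasing chains for which a proportion at least $\Pb(\mathcal E)-O(K^{-1/4})$ of the $L^N$ unions lie in $\mathcal E$. Unless $\Pb(\mathcal E)\ll K^{-\eta}$, the box theorem gives disjoint sets $Z_0,Z_1,\dots,Z_N\subset J$, the last $N$ non-empty, such that $Z_0\cup\bigcup_{i\in I}Z_i\in\mathcal E$ for all $I\subset\{1,\dots,N\}$.

List $P$ as $u_1,\dots,u_N$ in an order extending its own. Let $a_i\in A$ be a value hit during $(s_{i-1},s_i]$ when the selection in $J$ is $Z_0\cup\bigcup_{u_j\le u_i}Z_j$. If $u_j\le u_i$ then $a_j\mid a_i$. Otherwise the primes of $Z_j$ divide $a_j$ but not $a_i$. This is a copy of $P$, a contradiction.
\end{proof}

\section{Marked antichains}\label{antichain-sec}

The following proposition is the basis of all our upper bounds. Both $A$ and $G$ are arbitrary in it.

\begin{proposition}\label{antichain}
Let $q\ge1$. If no marked copy of the $q$-element antichain lies in the region $G$, then $h(A,G)\ll_q1$.
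\end{proposition}

The idea is to insert extra primes into a hit, further and further in its past, until it is about to leave $G$. States that are about to leave $G$ have small total weight, since the chain leaves only once. So if $h(A,G)$ is large, many hits must be carried to the same state.

We use the Sauer--Shelah lemma \cite{sauer}, \cite{shelah}: a family of more than $\sum_{i<q}\binom ni$ subsets of an $n$-element set \emph{shatters} some $q$-element set $M$, in the sense that every subset of $M$ is the intersection of $M$ with a member of the family. In this section implied constants may depend on $q$, and we identify a finite set of primes with its product.

\subsection{Random extensions}

Put $u=q+2$ and $K_j=2^{2^j}$, so that $K_{j+1}=K_j^2$. We consider only times $t\ge t_0$, where $t_0$ is large in terms of $q$; the earlier times contribute $O(1)$ hits. An index $j\ge1$ is \emph{available} at time $t$ if $K_j\le t/2$. Its \emph{window} is
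$$W_j:=\bigcup_{t-K_j<b\le t-K_{j-1}}B_b.$$
For fixed $t$ the windows are disjoint. Let $\omega_j(n)$ count the prime factors of $n$ in $W_j$. Choose a single threshold $\theta$ uniformly from $[3,4]$, and call $j$ \emph{calm} for $(n,t)$ if it is available and $\omega_j(n)\le\theta K_j$.

Let $j$ be calm for $(n,t)\in G$. A \emph{random extension at $j$} is a set $Z$ of $u$ primes of $W_j$ not dividing $n$, chosen with probability proportional to $1/Z$. The primes of $W_j$ exceed $e^{t/2}$ and have reciprocal sum $\asymp K_j$. Removing $O(K_j)$ of them does not change this, so the normalizing sum is $\asymp K_j^u$. Hence
\begin{equation}\label{spread}
\Pb(Z'\subset Z)\ll\frac{K_j^{-|Z'|}}{Z'}
\end{equation}
for any set $Z'$ of at most $u$ primes. The extension \emph{fails} if $(nZ',t)\notin G$ for some $Z'\subset Z$.

For $j=0$ or $j$ available, let $\phi_j(n,t)$ be the probability that the random extension at the first calm index $l>j$ fails. If there is no such index, put $\phi_j(n,t)=1$.

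\begin{lemma}[Boundary estimate]\label{boundary}
For every $j\ge0$,
$$\E_\theta\sum_{(n,t)\in G}\mu_t(n)\phi_j(n,t)\ll K_j^2,$$
where the sum is over those $t\ge t_0$ for which $\phi_j$ is defined.
\end{lemma}

\begin{proof}
First consider states with no calm index above $j$. Times $t<2K_{j+1}$ contribute $O(K_j^2)$. At a later time, the largest available index $l$ exceeds $j$, is not calm, and satisfies $K_l>\sqrt{t/2}$. By \eqref{chernoff} these times contribute $O(1)$ in total.

For the remaining states, apply the union bound and \eqref{spread} to the sets $Z'\subset W_l$ that cause failure. Put $n'=nZ'$, so that $\mu_t(n)/Z'=\mu_t(n')$ by \eqref{mu}. Then $l$ is \emph{valid} for $(n',t)$, by which we mean that
\begin{itemize}
\item $(n',t)\notin G$, but the state at time $t-K_l$ in its history is in $G$;
\item $\omega_i(n')>\theta K_i$ for $j<i<l$, and $\omega_l(n')\le\theta K_l+u$.
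\end{itemize}
Given $n'$ and a valid $l$, the sum of $K_l^{-|Z'|}$ over the possible $Z'$ is $O(1)$. So these states contribute
\begin{equation}\label{valid}
\ll\sum_t\E\,\#\{l>j:l\text{ is valid for }(X_t,t)\}.
\end{equation}
Every valid $l$ other than the largest satisfies $\theta K_l<\omega_l(X_t)\le\theta K_l+u$. For fixed $X_t$, this has probability at most $u/K_l$ over $\theta$. Thus the average over $\theta$ of the number of valid indices is $O(1)$, for each value of $X_t$.

Let $\tau$ be the first time at which the chain is outside $G$. If $l$ is valid then $0\le t-\tau<K_l$. If moreover $t-\tau\ge K_{j+1}$, let $i$ be the largest index with $K_i\le t-\tau$. Then $j<i<l$, and so $\omega_i(X_t)>3K_i$. The window $W_i$ consists of blocks after $B_\tau$, and $K_i>\sqrt{t-\tau}$. By the Markov property and \eqref{chernoff}, this event has probability $O(e^{-\sqrt{t-\tau}})$ given $\tau$. These necessary conditions do not involve $\theta$. Hence the average of \eqref{valid} over $\theta$ is
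$$\ll K_{j+1}+\sum_{m\ge1}e^{-\sqrt m}\ll K_j^2.\qedhere$$
\end{proof}

\subsection{Conclusion of the argument}

Start from a state $(a,t)\in G$ with $a\in A$ and $t\ge t_0$. Go through its calm indices in increasing order. At each one, draw a random extension of the current number, and multiply by it unless it fails. Stop at the first failure, or when the calm indices run out. An extension does not affect the other windows. So if the current number is $d$ and the last successful index is $j$ (with $j=0$ at the start), the probability of stopping with no further success is $\phi_j(d,t)$.

The procedure always stops. Hence $\mu_t(a)$ is the sum, over all runs of successful extensions starting from $a$, of
$$\mu_t(a)\,\Pb(\text{run})\,\phi_j(d,t).$$
By \eqref{mu} and \eqref{spread}, $\mu_t(a)\Pb(\text{run})$ is at most $\mu_t(d)$ times a factor $O(K_i^{-u})$ for each index $i$ used in the run.

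Fix $(d,t)$ and $j\ge1$. A run that ends there is determined by its extensions, and $\omega_i(d)\le4K_i+u$ for each index $i$ that it uses. Each $i<j$ is either unused, or is used with one of $O(K_i^u)$ extensions, each carrying the factor $O(K_i^{-u})$. Summing over these choices costs $O(1)^j$.

Now fix these earlier extensions, with product $R$. Let $\mathcal Z$ be the family of possible extensions at $j$. Every $Z\in\mathcal Z$ satisfies
$$d/(RZ)\in A\qquad\text{and}\qquad(d/Z',t)\in G\text{ for all }Z'\subset Z.$$
Suppose that $\mathcal Z$ shatters $M=\{z_1,\dots,z_q\}$. Choose $Z_i\in\mathcal Z$ with $Z_i\cap M=M\setminus\{z_i\}$, and put $a_i=d/(RZ_i)$. Then $z_i$ is the only prime of $M$ dividing $a_i$, so we have a marked antichain at $(d,t)$. It lies in $G$, because some member of $\mathcal Z$ contains $M$. This is excluded by hypothesis. Hence $|\mathcal Z|\ll K_j^{q-1}$ by the Sauer--Shelah lemma.

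Since $q-1-u=-3$, we obtain
$$h(A,G)\ll1+\sum_{j\ge0}O(1)^jK_j^{-3}\sum_{(d,t)\in G}\mu_t(d)\phi_j(d,t).$$
Averaging over $\theta$ and applying Lemma \ref{boundary} gives $h(A,G)\ll1+\sum_jO(1)^j/K_j\ll1$. This proves Proposition \ref{antichain}.

\section{Unavoidable patterns}\label{embed-sec}

Call a positive integer $H$ \emph{sufficient for $\Cl_r$} if, for every shift, every $P$-free $A$ and every region $G$ with $h(A,G)\ge H$, each poset in $\Cl_r$ with at most $N$ elements has a marked copy lying in $G$. By Proposition \ref{antichain}, some $H\ll1$ is sufficient for $\Cl_{-1}$. Put
$$\eps:=2^{-N(N+2)-2},\qquad C_0:=2^{N+3}N.$$

\begin{proposition}[Embedding]\label{embed}
Let $r\ge0$, let $H$ be sufficient for $\Cl_{r-1}$, and let $R\in\Cl_r$ have at most $N$ elements. Let $A$ be $P$-free, let $s\le T$, and let $E$ be a set of integers. Suppose that, with probability at least $1-\eps$, we have $X_s\in E$ and there are at least $C_0H$ hits up to time $s$. Then $R$ has a marked copy at a state $(d,s)$ such that $d/z_S\in E$ for all $S\subset R$.
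\end{proposition}

\begin{proof}
We build the copy in at most $N$ steps. Put $m_i=2^{-i}C_0H$ and $\eps_i=2^{i(N+2)}\eps$, so that $\eps_i\le1/4$ for $i\le N$. After $i$ steps we will have a down-set $D\subset R$ and a marked copy of $D$ at a state $(d,t)$, $t\le s$, with the following two properties.

First, each component $C$ of $R\setminus D$ belongs to $\Cl_r$, and all its elements lie above the same subset $D_C$ of $D$. We put $n_C=d/z_{D\setminus D_C}$.

Second, for $t\le v\le s$ let $F_v$ be the product of the selected primes in $B_{t+1}\cup\dots\cup B_v$. Let $\Gamma$ be the event that
\begin{itemize}
\item $dF_s/z_S\in E$ for every $S\subset D$, and
\item for each $C$, the chain $(n_CF_v)_v$ has at least $m_i$ hits during $(t,s]$.
\end{itemize}
Then $\Pb(\Gamma)\ge1-\eps_i$.

We begin with $D=\emptyset$ and $(d,t)=(1,0)$. At this initial stage only, we treat all of $R$ as a single component $C$.

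Suppose that $D\ne R$. Define a region $G$ for the shifted chain $F$ as follows. Its state at a time $v\le s$ is in $G$ if
\begin{equation}\label{martingale}
\Pb(\Gamma\mid F_{v'})\ge1-4\eps_i\qquad\text{for all }t\le v'\le v,
\end{equation}
and none of the chains $n_CF$ has more than $m_i/2$ hits during $(t,v]$. By Doob's maximal inequality, \eqref{martingale} holds for $v=s$ with probability at least $3/4$. So with probability at least $1/2$, both this and $\Gamma$ hold. In that case, a chain that is first to exceed $m_i/2$ hits has already had $m_i/2$ hits inside $G$. There are at most $N$ components, so for one of them
$$h(A/n_C,G)\ge\frac{m_i}{4N}\ge H.$$

Let $Y\in\Cl_{r-1}$ be a base of this $C$. Since $H$ is sufficient, $Y$ has a marked copy $(a'_y,z_y)$ in $A/n_C$ at a state $(d',t')$, lying in $G$. Put $a_y=n_Ca'_y$, and replace $D,d,t$ by $D\cup Y,dd',t'$.

This is again a marked copy. Indeed, let $u\in D$ and $y\in Y$. Then $z_u\mid a_y$ exactly when $u\in D_C$, that is, when $u<y$. In that case all markers dividing $a_u$ are indexed by $D_C$, so $a_u\mid n_C\mid a_y$. On the other hand $y\not\le u$, and $z_y\nmid a_u$ because $z_y$ lies in a block after $B_t$.

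The first property is preserved, by Definition \ref{rho-def}. For the second, each state $(d'/z_{S'},t')$ with $S'\subset Y$ is in $G$. Continue all these states with the same selection of later primes. By \eqref{martingale} and the union bound, $\Gamma$ holds for all the continuations with probability at least $1-2^{N+2}\eps_i=1-\eps_{i+1}$. On this event, the new conditions involving $E$ hold. Moreover, the number attached to each new component has the form $n_{C'}d'/z_{S'}$, where $C'$ is the old component containing it. The corresponding chain has at most $m_i/2$ hits during $(t,t']$, and so at least $m_{i+1}$ during $(t',s]$. This completes the step.

When $D=R$, choose an outcome in $\Gamma$ and replace $(d,t)$ by $(dF_s,s)$.
\end{proof}

\begin{corollary}\label{phi-bound}
If $P\in\Cl_r$ and $H$ is sufficient for $\Cl_{r-1}$, then $\Phi(T)\ll H$.
\end{corollary}

\begin{proof}
Let $A$ be $P$-free. Apply Proposition \ref{embed} to $A/n$, with $R=P$ and $E$ the set of all integers. It shows that from any state $(n,t)$, the probability of $C_0H$ further hits up to time $T$ is less than $1-\eps$. By the Markov property, the expected number of hits is at most $C_0H/\eps$.
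\end{proof}

If $P$ has no copy of $Q$, then $P\in\Cl_0$ by Lemma \ref{rho-lem}. Hence $\Phi(T)\ll1$, and $\ex(x,P)\ll1$ by Lemma \ref{reduce}. This proves that (iii) implies (ii) in Theorem \ref{main1}. Clearly (ii) implies (i).

\section{The upper bound}\label{upper-sec}

\subsection{Construction of a deadline}

Put $\gamma=\eta/(2N)$, with $\eta$ as in Lemma \ref{sync}. Let $\kappa\ge2$ be the least integer with $2^{(1+\gamma)^\kappa}\ge T$, so that $\kappa\ll\log\log(T+16)$. Let $\Lambda$ be the least power of two that is at least $C_1\kappa^{C_1}$, where $C_1$ is large in terms of $N$.

\begin{proposition}[Deadline]\label{deadline}
Let $A$ be $P$-free, $G$ a region, and $m$ a positive integer. Suppose that from every state $(n,t)$, and for every $s>t$, the probability that $(X_s,s)\in G$ and there are at least $m$ hits during $(t,s]$ is less than $1-\eps$. Then
$$h(A,G)\ll m\kappa\,(1+\Phi(\Lambda)).$$
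\end{proposition}

\begin{proof}
Put $\ell_0=\Lambda$, and let $\ell_{j+1}$ be the least power of two that is at least $\ell_j^{1+\gamma}$. Then $\ell_\kappa\ge T$. The \emph{nodes} of level $j$ are the time intervals $((i-1)\ell_j,i\ell_j]$ contained in $(0,\ell_\kappa]$. They form a tree whose leaves have level $0$. We count a leaf among its own ancestors. Call a node \emph{occupied} if it contains a $G$-hit, and let $I_1,\dots,I_\nu$ be the occupied leaves in order. After the first $G$-hit in a leaf, the expected number of further hits in that leaf is at most $\Phi(\Lambda)$. So it suffices to show that $\E\nu\ll m\kappa$.

\emph{Bad leaves.} Call an occupied leaf $I$ \emph{bad} if its ancestors have, in total, more than $N^2$ occupied later siblings. Otherwise call it \emph{good}. If $I$ is bad, one of two things happens.

The first possibility is that the ancestor of some level $j$ has at least $N+1$ occupied later siblings. Let $J$ consist of the blocks indexed by the next node of level $j$. Then the event of Lemma \ref{sync} occurs, with $s_1,\dots,s_N$ among the right endpoints of the siblings. There are $O(\ell_j^{\gamma N})$ choices for these.

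The second possibility is that ancestors of levels $j_0<\dots<j_N$ each have an occupied later sibling. Let $J$ consist of the blocks indexed by the leaf after $I$. Then the event of Lemma \ref{sync} occurs, with $s_i$ the right endpoint of the ancestor of level $j_i+1$ for $1\le i\le N$. There are at most $\kappa^N$ choices.

So, conditionally on the chain up to the end of $I$, the probability that $I$ is bad is $O(\kappa\Lambda^{-\eta/2}+\kappa^N\Lambda^{-\eta})$. If $\beta$ is the number of bad leaves and $C_1$ is large, this gives
\begin{equation}\label{bad}
(\kappa+2)\,\E\beta\le\frac\eps4\,\E\nu.
\end{equation}

\emph{Guessing a deadline.} Put $M=2m(N^2+1)/\eps$. For $M<i\le\nu$, let $V_i$ be the smallest node containing $I_{i-M}$ and $I_i$. Call $i$ \emph{successful} if $V_i$ contains $I_{i+m}$ but not $I_\nu$. All other $i\le\nu$ are unsuccessful. The right endpoint $s$ of $V_i$ is known by the end of $I_i$. Success implies that there are $m$ more hits by time $s$. It also implies that $(X_s,s)\in G$, because a $G$-hit occurs later. By hypothesis, then, the expected number of unsuccessful indices is at least $\eps\,\E\nu$.

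We now bound this number from above. Suppose first that $i<\nu$, and that $i\le M$ or $I_\nu\subset V_i$. The leaf $I_i$ lies in an earlier sibling of an ancestor of $I_\nu$, and it must be one of the first $M$ occupied leaves of that sibling. At each level, all but the last $N^2$ occupied earlier siblings contain no good leaf. Including $i=\nu$, there are at most $MN^2\kappa+\beta+1$ indices of this kind.

For any other unsuccessful $i$, the leaf $I_i$ is one of the last $m$ occupied leaves of a \emph{heavy} node, meaning a node with more than $M$ occupied leaves. Every heavy node contains a minimal heavy node. These are disjoint, so there are at most $\nu/M$ of them. If a minimal heavy node contains a good leaf, the nodes containing it have at most $N^2+1$ different last occupied leaves. Otherwise they have at most $\kappa+1$, and the minimal node contains more than $m$ bad leaves. So the number of indices of this second kind is at most
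$$\frac{m(N^2+1)\nu}M+(\kappa+1)\beta=\frac\eps2\nu+(\kappa+1)\beta.$$

Taking expectations and using \eqref{bad}, we find that
$$\eps\,\E\nu\le\frac{3\eps}4\E\nu+MN^2\kappa+1.$$
Thus $\E\nu\ll m\kappa$.
\end{proof}

\subsection{Conclusion of the argument}

Suppose that $H$ is sufficient for $\Cl_{r-1}$. We claim that some $H'\ll H\kappa(1+\Phi(\Lambda))$ is sufficient for $\Cl_r$. Indeed, if $h(A,G)\ge H'$, then Proposition \ref{deadline} with $m=C_0H$ gives a state $(n,t)$ and a time $s\le T$ for which its hypothesis fails. Apply Proposition \ref{embed} to the chain restarted at $(n,t)$, with $E=\{F:(nF,s)\in G\}$. Multiplying by $n$ gives a marked copy lying in $G$, as claimed.

By induction, some $H\ll\kappa^r(1+\Phi(\Lambda))^r$ is sufficient for $\Cl_{r-1}$. With $\rho=\rho(P)$, Corollary \ref{phi-bound} now gives
\begin{equation}\label{recursion}
\Phi(T)\ll\kappa^\rho(1+\Phi(\Lambda))^\rho.
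\end{equation}
Inserting $\Phi(\Lambda)\le\Lambda$ shows that $\Phi(T)\ll(\log\log(T+16))^{O(1)}$ for every $T$. We apply this with $\Lambda$ in place of $T$ and return to \eqref{recursion}. For large $T$ we obtain
$$\Phi(T)\ll(\log_2T)^\rho(\log_4T)^{O(1)}.$$
The upper bound in Theorem \ref{main2} follows from Lemma \ref{reduce}.

\section{The lower bound}\label{lower-sec}

In this section the blocks are unshifted. Let $k$ be a large integer. We construct a set $A_w$ with $f(A_w)\gg1$ on average for each word $w\in\{0,1\}^k$, in such a way that divisibility between these sets is controlled by the words.

\subsection{Construction of the clock}

For a squarefree product $n$ of block primes, let $N_b(n)$ be its number of prime factors in $B_b$. Put
$$\Xi_t(n):=\sum_{1\le b\le t}(t-b+1)^{1/4}\Big(N_b(n)-\sum_{p\in B_b}\frac1{p+1}\Big).$$
Let $L$ be a large absolute constant. Call a state $(n,t)$ \emph{regular} if $N_t(n)\ge1$, $\log n\le Le^t$, $|\Xi_t(n)|\le Lt^{7/8}$, and
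\begin{equation}\label{regular}
\Xi_t(n)-\Xi_{t-\delta}(n)\ge-L\delta^{7/8}\qquad\text{for all integers }1\le\delta<t.
\end{equation}

\begin{lemma}\label{regular-lem}
If $L$ is large enough, then $(X_t,t)$ is regular with probability $\gg1$, uniformly in $t\ge1$.
\end{lemma}

\begin{proof}
The first condition has probability $\gg1$ by \eqref{mass}. Since $\E\log X_t\ll e^t$ and $\E\,\Xi_t(X_t)^2\ll t^{3/2}$, the next two fail with probability $O(1/L)$.

In $\Xi_t-\Xi_{t-\delta}$, the coefficient of the $b$th block lies in $[0,\delta^{1/4}]$, and it is $O(\delta(t-b)^{-3/4})$ when $t-b\ge2\delta$. So the squares of the coefficients sum to $O(\delta^{3/2})$. For independent non-negative variables $\xi_i$, the inequality $e^{-z}\le1-z+z^2/2$ $(z\ge0)$ gives the standard bound
$$\Pb\Big(\sum_i(\xi_i-\E\xi_i)\le-y\Big)\le\exp\Big(-\frac{y^2}{2\sum_i\E\xi_i^2}\Big).$$
Hence \eqref{regular} fails for a given $\delta$ with probability at most $\exp(-cL^2\delta^{1/4})$, for an absolute $c>0$. The sum over $\delta$ tends to zero as $L\to\infty$.
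\end{proof}

Next we give each word its own set of times. Put
$$M_0=0,\qquad M_j=2^{k10^{j+1}}\quad(1\le j\le k+1),$$
and let $R_0=M_1$ and $R_j=M_{j+1}/(4M_j)$ for $1\le j\le k$. Let $\mathcal T_w$ be the set of integers
\begin{equation}\label{digits}
t=1+v_0+\sum_{j=1}^k(2w_j+4v_j)M_j,\qquad0\le v_j<R_j.
\end{equation}
This is a mixed radix expansion of $t-1$, in which the terms before the $j$th sum to less than $M_j$. Thus $\mathcal T_w\subset[1,M_{k+1}]$ has exactly $V:=M_{k+1}/4^k$ elements. Reducing modulo $4M_j$ shows that
\begin{equation}\label{separate}
|t-t'|>M_j\qquad\text{if }t\in\mathcal T_w,\ t'\in\mathcal T_{w'},\ w_j\ne w'_j.
\end{equation}

Put $\lambda=L+1$, $U_0=1$ and $U_{j+1}=(1+1/k)R_jU_j$. For $t$ as in \eqref{digits}, define
$$c(t):=\lambda\sum_{j=0}^kv_jU_j.$$
For $1\le j\le k$ we have
\begin{equation}\label{places}
4^{-k}M_j\le U_j\le3M_j,\qquad\sum_{i<j}v_iU_i<\frac k{k+1}U_j,
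\end{equation}
and similarly $0\le c(t)<\lambda U_{k+1}\le4\lambda V$. Let $j(w,w')$ be the largest index at which $w$ and $w'$ differ, with $j(w,w)=0$.

\begin{lemma}\label{clock}
If $t\in\mathcal T_w$, $t'\in\mathcal T_{w'}$, $t\le t'$ and $j=j(w,w')$, then
$$c(t')-c(t)\ge\lambda(t'-t)^{7/8}-6\lambda M_j.$$
\end{lemma}

\begin{proof}
We may assume that $t<t'$. If $v_i=v'_i$ for all $i\ge j$, then $j\ge1$ and $t'-t<3M_j$. Also $c(t')-c(t)\ge-3\lambda M_j$ by \eqref{places}, and the claim follows.

Otherwise let $i\ge j$ be the largest index with $v_i\ne v'_i$, and put $\Delta=v'_i-v_i$. If $i=0$, then $c(t')-c(t)=\lambda(t'-t)$. If $i\ge1$, then $|t'-t-4\Delta M_i|<3M_i$, so $\Delta\ge1$ and $t'-t\le7\Delta M_i$. By \eqref{places} and $M_i\ge2^{100k}$,
$$c(t')-c(t)\ge\frac{\lambda\Delta M_i}{(k+1)4^k}\ge\lambda(7\Delta M_i)^{7/8}.\qedhere$$
\end{proof}

\subsection{The sets and their divisibility relations}

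For a real parameter $\sigma$, put $\sigma_w=\sigma+\sum_jw_jM_j^2$. Let $A_w$ be the set of $n$ for which there is a regular state $(n,t)$ with
$$t\in\mathcal T_w\qquad\text{and}\qquad\sigma_w\le c(t)+\Xi_t(n)<\sigma_w+1.$$
Here $t=t(n)$ is necessarily the index of the block containing the largest prime factor of $n$. In particular the sets $A_w$ are disjoint.

\begin{lemma}\label{relations}
Let $a\in A_w$ be a proper divisor of $a'\in A_{w'}$, and put $j=j(w,w')$. Then $j\ge1$, $w_j=0$ and $w'_j=1$. Moreover, every prime factor of $a'/a$ lies in a block $B_b$ with $b>t(a')-M_{j+1}$.
\end{lemma}

\begin{proof}
Put $t=t(a)$ and $t'=t(a')$, so that $t\le t'$. Write
$$\Xi_{t'}(a')-\Xi_t(a)=\big(\Xi_{t'}(a')-\Xi_t(a')\big)+\sum_{b\le t}(t-b+1)^{1/4}N_b(a'/a).$$
By \eqref{regular} for $a'$ and Lemma \ref{clock},
\begin{equation}\label{key}
(t'-t)^{7/8}+\sum_{b\le t}(t-b+1)^{1/4}N_b(a'/a)<\sigma_{w'}-\sigma_w+1+6\lambda M_j.
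\end{equation}
The left side is at least $1$, since $a\ne a'$. This rules out $j=0$. If $w_j=1$, then $\sigma_{w'}-\sigma_w\le-M_j^2/2$ and the right side is negative. So $w_j=0$, $w'_j=1$, and the right side is at most $3M_j^2$. It follows that $t'-t\le(3M_j^2)^{8/7}$, and that $t-b\le81M_j^8$ whenever $N_b(a'/a)\ge1$. These two bounds add up to less than $M_j^{10}=M_{j+1}$.
\end{proof}

\begin{lemma}\label{structure}
Let $r\ge0$ and $0\le j\le k$. Let $S$ be a non-empty subset of $\bigcup_wA_w$. Suppose that the words of the elements of $S$ agree at all indices above $j$, and that each has at most $r$ zeros at the indices $1,\dots,j$. Then $S\in\Cl_{r-1}$.
\end{lemma}

\begin{proof}
If $j=0$ or $r=0$ then only one word occurs, and $S$ is an antichain by Lemma \ref{relations}. Otherwise we induct on $j$. Split $S=S^0\cup S^1$ according to the $j$th letter. If $S^0$ is empty, the induction hypothesis applies to $S$. If not, we claim that $S^0$ is a base.

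It is a down-set by Lemma \ref{relations}. By induction, $S^0\in\Cl_{r-2}$ and each component of $S^1$ is in $\Cl_{r-1}$. To verify (b), it suffices to take distinct $a\mid a'$ in $S^1$ and $y\in S^0$ with $y\mid a'$, and show that $y\mid a$. The words of $a$ and $a'$ differ only below $j$. So by Lemma \ref{relations}, the primes of $a'/a$ lie in blocks of index greater than $t(a')-M_j$. By \eqref{separate}, $t(y)<t(a')-M_j$. Hence $y$ is coprime to $a'/a$, and $y\mid a$.
\end{proof}

\subsection{Conclusion of the argument}

Put $\rho=\rho(P)$. If $\rho=0$, the set $\{2\}$ gives the lower bound in Theorem \ref{main2}. Otherwise let $A$ be the union of the sets $A_w$ over all words with at most $\rho$ zeros. There are $\gg k^\rho$ such words. By Lemma \ref{structure}, every non-empty subset of $A$ is in $\Cl_{\rho-1}$, so $A$ is $P$-free.

Choose $\sigma$ uniformly from $[-3V,5\lambda V]$. For a regular state $(n,t)$ with $t\in\mathcal T_w$, the number $c(t)+\Xi_t(n)-\sum_jw_jM_j^2$ lies in $[-2V,5\lambda V]$. So $n\in A_w$ with probability $\gg1/V$. Also $1/(n\log n)\gg\mu_t(n)$, by regularity and \eqref{mu-size}. Lemma \ref{regular-lem} gives
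$$\E_\sigma f(A_w)\gg\frac1V\sum_{t\in\mathcal T_w}\Pb\big((X_t,t)\text{ is regular}\big)\gg1.$$
Hence $f(A)\gg k^\rho$ for some $\sigma$. All elements of $A$ are at most $x_k:=\exp(Le^{M_{k+1}})$, and $\log_4x_k\asymp k$. Taking the largest $k$ with $x_k\le x$ completes the proof of Theorem \ref{main2}.

It remains to show that (i) implies (iii) in Theorem \ref{main1}. For this it suffices to find a $Q$-free set with infinite Erd\H{o}s sum. Since $\rho(Q)=1$, we have constructed finite $Q$-free sets of squarefree numbers with arbitrarily large Erd\H{o}s sum. They can be made coprime to any given integer $g$: split the set according to $\gcd(a,g)$, keep the class with the largest Erd\H{o}s sum, divide by the common gcd, and discard $1$ if it occurs.

Now choose recursively a prime $q_i$ larger than all numbers used so far, and a finite $Q$-free set $A^{(i)}$ coprime to $q_1\cdots q_i$ with $f(q_iA^{(i)})\ge1$. For $j\ne i$, the prime $q_i$ divides no element of $q_jA^{(j)}$. So there are no divisibilities between different pieces. As $Q$ is connected, $\bigcup_iq_iA^{(i)}$ is $Q$-free, and its Erd\H{o}s sum is infinite. This completes the proof of Theorem \ref{main1}.

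\section{Discussion}

Theorem \ref{main2} determines the exponent for every $P$, but it determines the order of magnitude only when $\rho(P)=0$, where Theorem \ref{main1} applies. The factor $(\log_6x)^{O(1)}$ comes from the length $\Lambda$ of the leaves in Proposition \ref{deadline}. We expect that $\ex(x,P)\asymp(\log_4x)^{\rho(P)}$, but have not proved this.

When $\rho(P)=0$, the supremum of $f(A)$ over $P$-free sets $A\subset[x,\infty)$ decreases to a finite limit as $x\to\infty$. For the two-element chain the limit is $1$, by the solution of Erd\H{o}s Problem \#1196 in \cite{chains}. Our arguments do not give its value in general. The block chain already loses a constant factor for primitive sets, so the von Mangoldt chain of \cite{chains} would be the natural place to start.

\section{AI disclosure}

This paper, including its proofs, was produced by an AI system. The proofs have not been formally verified.

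\begin{thebibliography}{99}

\bibitem{chains}
B. Alexeev, K. Barreto, Y. Li, J. D. Lichtman, L. Price, J. I. Shah, Q. Tang, and T. Tao,
\emph{Primitive sets and von Mangoldt chains: Erd\H{o}s Problem \#1196 and beyond}, arXiv:2605.00301.

\bibitem{davis}
D. Davis, \emph{Forbidden subgraphs in divisor graphs and an Erd\H{o}s divisibility problem}, arXiv:2604.17613.

\bibitem{erdos35}
P. Erd\H{o}s, \emph{Note on sequences of integers no one of which is divisible by any other}, J. London Math. Soc. \textbf{10} (1935), 126--128.

\bibitem{erdos64}
P. Erd\H{o}s, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964), 183--190.

\bibitem{ess-lcm}
P. Erd\H{o}s, A. S\'ark\"ozy, and E. Szemer\'edi, \emph{On the solvability of the equations $[a_i,a_j]=a_r$ and $(a'_i,a'_j)=a'_r$ in sequences of positive density}, J. Math. Anal. Appl. \textbf{15} (1966), 60--64.

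\bibitem{ess-gcd}
P. Erd\H{o}s, A. S\'ark\"ozy, and E. Szemer\'edi, \emph{On the solvability of some equations in dense sequences of integers}, Soviet Math. Dokl. \textbf{8} (1967), 1160--1164.

\bibitem{grs}
D. S. Gunderson, V. R\"odl, and A. Sidorenko, \emph{Extremal problems for sets forming Boolean algebras and complete partite hypergraphs}, J. Combin. Theory Ser. A \textbf{88} (1999), 342--367.

\bibitem{lichtman}
J. D. Lichtman, \emph{A proof of the Erd\H{o}s primitive set conjecture}, Forum Math. Pi \textbf{11} (2023), Paper No. e18.

\bibitem{lm}
L. Lu and K. G. Milans, \emph{Set families with forbidden subposets}, arXiv:1408.0646.

\bibitem{meroueh}
A. M\'eroueh, \emph{Lubell mass and induced partially ordered sets}, arXiv:1506.07056.

\bibitem{mp}
A. Methuku and D. P\'alv\"olgyi, \emph{Forbidden hypermatrices imply general bounds on induced forbidden subposet problems}, arXiv:1408.4093.

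\bibitem{sauer}
N. Sauer, \emph{On the density of families of sets}, J. Combin. Theory Ser. A \textbf{13} (1972), 145--147.

\bibitem{shelah}
S. Shelah, \emph{A combinatorial problem; stability and order for models and theories in infinitary languages}, Pacific J. Math. \textbf{41} (1972), 247--261.

\bibitem{tomon}
I. Tomon, \emph{Forbidden induced subposets in the grid}, arXiv:1705.09551.

\end{thebibliography}

\end{document}
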